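\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Quantum query complexity and the subcube stifling conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\adeg}{\widetilde{\deg}}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\Arc}{arc}

\begin{document}

\begin{abstract}
For every $\delta>0$ and all large $n$ we construct a total Boolean function of $n$ variables whose subcube stifling number is at least $\lfloor(1/2-\delta)n\rfloor$ and whose quantum query complexity is $O_\delta(\sqrt n)$. Both the constant $1/2$ and the order $\sqrt n$ are best possible.

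It follows that the approximate degree of a function can have the order of the square root of its subcube stifling number. This answers a question of Cornelissen, Mande and Raja and disproves their conjectured linear lower bound.
\end{abstract}

\maketitle

\section*{Notation and preliminaries}

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $X\le CY$ with an absolute constant $C$. A subscript names a parameter on which $C$ may depend.

Put $[n]:=\{1,\ldots,n\}$. The restriction of a string $x\in\{0,1\}^n$ to a set or list $S$ of coordinates is $x_S$, and $\oplus$ denotes coordinatewise addition modulo $2$. A \emph{pattern} is a string $c\in\{0,1\}^P$ with $P\subset[n]$. For any string $x$ defined at least on $P$, put
$$
\agr_c(x;V):=|\{i\in P\cap V: x_i=c_i\}|,\qquad \agr_c(x):=\agr_c(x;[n]).
$$

All Boolean functions are total, that is, defined on the whole cube. A function $f$ \emph{accepts} $x$ if $f(x)=1$. The \emph{approximate degree} $\adeg(f)$ is the least degree of a real polynomial that is within $1/3$ of $f$ at every point of the cube. The \emph{quantum query complexity} $Q(f)$ is the least number of queries with which a quantum algorithm computes $f$ with error probability at most $1/3$ on every input. By a theorem of Beals et al.~\cite{BBC},
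\begin{equation}\label{eq:polymethod}
\adeg(f)\le 2Q(f).
\end{equation}

\section{Introduction}

\subsection{Subcube stifling}

Suppose that an adversary picks some of the variables of a Boolean function, together with a value for each of them. We would like to fix the other variables so that the function accepts the adversary's assignment and rejects every other assignment of the same variables.

\begin{Definition}[Subcube stifling number]
Let $f:\{0,1\}^n\to\{0,1\}$ be not identically zero. For $S\subset[n]$, call $x$ an \emph{$S$-isolated point} of $f$ if $f(x)=1$ and $f(y)=0$ for every $y\ne x$ that agrees with $x$ outside $S$.

The \emph{subcube stifling number} $\mu(f)$ is the largest $k\le n$ such that, whenever $|S|\le k$ and $b\in\{0,1\}^S$, the function $f$ has an $S$-isolated point $x$ with $x_S=b$.
\end{Definition}

This measure was introduced by Cornelissen, Mande and Raja \cite{CMR}, as a relative of the stifling property of Chattopadhyay, Mande, Sanyal and Sherif \cite{CMSS}. Two simple constraints apply to it.

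\begin{Proposition}\label{prop:constraints}
If $f$ has $n$ variables, then $\mu(f)\le n/2$ and $\adeg(f)\gg\sqrt{\mu(f)}$.
\end{Proposition}
\begin{proof}
Take a set $S$ of size $k=\mu(f)$. The $2^{n-k}$ assignments of the other variables produce at least $2^k$ different restrictions, so $k\le n/2$. One of these restrictions is the conjunction of $k$ variables, whose approximate degree is $\gg\sqrt k$ by the theorem of Nisan and Szegedy \cite{NS}.
\end{proof}

The motivation in \cite{CMR} is the composition problem for approximate degree. Sherstov \cite{She} proved that $\adeg(f\circ g)\ll\adeg(f)\,\adeg(g)$ for all $f$ and $g$, and it is shown in \cite{CMR} that this is tight for every $g$ as soon as $\adeg(f)\ll\sqrt{\mu(f)}$. The authors ask whether such functions exist with $\mu(f)$ arbitrarily large.

Their examples with $\mu(f)\gg n$ are indicators of linear codes whose distance and dual distance are both proportional to $n$. They prove, however, that indicators of linear codes satisfy $\adeg(f)\gg\mu(f)$, and they conjecture that the same is true in general.

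\begin{Conjecture}[{\cite[Conjecture 1.4]{CMR}}]\label{conj:CMR}
Every Boolean function $f$ satisfies $\adeg(f)\gg\mu(f)$.
\end{Conjecture}

We show that a single function can come close to both limits in Proposition~\ref{prop:constraints}.

\begin{Theorem}[Large stifling number, few queries]\label{thm:main}
Let $0<\delta<1/2$ and let $n$ be large enough in terms of $\delta$. Then there is a function $f:\{0,1\}^n\to\{0,1\}$ with
$$
\mu(f)\ge\left\lfloor\left(\tfrac12-\delta\right)n\right\rfloor
\qquad\text{and}\qquad
Q(f)\ll_\delta\sqrt n.
$$
\end{Theorem}

Taking $\delta=1/4$ and using \eqref{eq:polymethod} and Proposition~\ref{prop:constraints}, we obtain functions with $\mu(f)\to\infty$ and
$$
\sqrt{\mu(f)}\ll\adeg(f)\ll Q(f)\ll\sqrt{\mu(f)}.
$$
Thus Conjecture~\ref{conj:CMR} is false, and the question of \cite{CMR} has a positive answer with no logarithmic loss. We are not aware of an earlier family with $\adeg(f)=o(\mu(f))$.

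\subsection{Tests with an address}

The obvious way to get $Q(f)\ll\sqrt n$ is to impose $O(n)$ constraints of bounded size and search for a violated one. This cannot work here. Every assignment of $\mu(f)$ variables extends to an accepted input, so any certificate of rejection involves more than $\mu(f)$ variables.

The obstruction disappears if the constraints may depend on a short piece of advice, which we call an address. The following theorem is the main step. Its second part says that the test also certifies agreement with a given pattern, which will later let us recover the address from the input.

\begin{Theorem}[Tests with an address]\label{thm:address}
Let $0<\eta<1/8$ and let $n$ be large enough in terms of $\eta$. There are functions $g_{a,c,w}:\{0,1\}^n\to\{0,1\}$, indexed by an address $a\in\{0,\ldots,n-1\}$, a pattern $c$ and a real number $w$, with the following properties.
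\begin{enumerate}
\item $Q(g_{a,c,w})\ll_\eta\sqrt n$.
\item The function $g_{a,c,w}$ accepts at most $2^{(1/2+\eta)n}$ strings, and each accepted string $x$ satisfies $\agr_c(x)\ge w$.
\item Every $T\subset[n]$ with $|T|\le(1/2-2\eta)n$ has an address $a(T)$ for which the following holds. If $c\in\{0,1\}^P$ with $P\subset T$, and $\tau\in\{0,1\}^T$ satisfies $\agr_c(\tau)\ge w$, then $g_{a(T),c,w}$ has a $T$-isolated point $x$ with $x_T=\tau$.
\end{enumerate}
\end{Theorem}

The test has the shape of a binary tree. A node in charge of $N$ variables reads a block of $O_\eta(\log N)$ of them. The block says how to divide the other variables between the two children, and where each child will find its own block. Long blocks occur only near the root, where there are few nodes, and the blocks at the leaves have bounded length. This is why no logarithm appears in the query bound.

Storing pointers in the input in order to make a total function easy is an idea of G\"o\"os, Pitassi and Watson \cite{GPW}, developed in \cite{ABB} and, in the form of cheat sheets, in \cite{ABK}. The additional difficulty here is that the adversary may seize any of the variables, including those in which we would like to store the pointers.

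\section{Proof of Theorem~\ref{thm:main}}

We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:address}. The address will be written into the input with the Hadamard code and list decoded, in the spirit of \cite{GL}.

Put $\eta:=\delta/4$ and $K:=\lceil 8/\eta\rceil$. Let $p=2^\ell$ be the power of two with $\eta n<p\le2\eta n$, and put
$$
R:=\lfloor n/p\rfloor,\qquad w:=\left(\tfrac12+2\eta\right)p.
$$
Then $R\le1/\eta$ and $Rp\ge(1-2\eta)n$. Fix disjoint sets $P_1,\ldots,P_R\subset[n]$ of size $p$, and identify each of them with $\mathbb F_2^\ell$. For an address $a$, let $c_{j,a}\in\{0,1\}^{P_j}$ be the table of values of the linear form whose coefficients are the last $\ell$ binary digits of $a$. Each linear form comes from at most $\lceil n/p\rceil\le2/\eta$ addresses.

Let
$$
\Sigma:=[R]\times\{0,\ldots,n-1\}\times[K].
$$
To each $\sigma=(j,a,\iota)\in\Sigma$ we attach a \emph{mask} $m^\sigma\in\{0,1\}^n$, to be chosen below. Define
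$$
f_\sigma(x):=g_{a,c^\sigma,w}(x\oplus m^\sigma),
\qquad\text{where } c^\sigma:=c_{j,a}\oplus m^\sigma_{P_j},
$$
and
$$
f:=\bigvee_{\sigma\in\Sigma}f_\sigma .
$$
Whatever the masks are, Theorem~\ref{thm:address} shows that $Q(f_\sigma)\ll_\eta\sqrt n$, that $f_\sigma$ accepts at most $2^{(1/2+\eta)n}$ strings, and that
\begin{equation}\label{eq:signature}
f_{(j,a,\iota)}(x)=1\quad\Longrightarrow\quad \agr_{c_{j,a}}(x)\ge\left(\tfrac12+2\eta\right)p.
\end{equation}

\begin{Claim}[Few queries]\label{claim:queries}
For every choice of the masks, $Q(f)\ll_\eta\sqrt n$.
\end{Claim}
\begin{proof}
For an input $x$ put $\gamma_{j,a}:=2\agr_{c_{j,a}}(x)/p-1$. This is a Fourier coefficient of the function $i\mapsto(-1)^{x_i}$ on $P_j$. By Parseval's identity, for each $j$ at most $1/(4\eta^2)$ linear forms have a coefficient of size at least $2\eta$. Hence the number of triples $(j,a,\iota)$ with $\gamma_{j,a}\ge2\eta$ is at most $L:=\lceil K/\eta^4\rceil$.

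Query $O_\eta(\log n)$ independent random positions in each $P_j$. By Hoeffding's inequality and the union bound, with probability at least $9/10$ these samples estimate all $Rn$ numbers $\gamma_{j,a}$ to within $\eta$. List the triples whose estimate is at least $3\eta$. If there are more than $L$ of them, output $0$. Otherwise evaluate $f_\sigma(x)$ for each listed $\sigma$, with error probability at most $1/(10L)$, and output the disjunction of the results.

Suppose that the estimates are accurate. Then the list has at most $L$ members, and by \eqref{eq:signature} it contains every $\sigma$ with $f_\sigma(x)=1$, since such a $\sigma$ has $\gamma_{j,a}\ge4\eta$. So the algorithm errs with probability at most $1/5$. It makes $O_\eta(\sqrt n)$ queries.
\end{proof}

An isolated point of one $f_\sigma$ need not be an isolated point of $f$. The masks and the index $\iota$ serve to rule out this interference.

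\begin{Claim}[Large stifling number]\label{claim:stifling}
For some choice of the masks, $\mu(f)\ge\lfloor(1/2-4\eta)n\rfloor$.
\end{Claim}
\begin{proof}
Choose the masks independently and uniformly at random. Fix $S\subset[n]$ with $|S|\le(1/2-4\eta)n$ and $b\in\{0,1\}^S$. There is an index $j$ with
$$
|S\cap P_j|\le\frac{|S|}{R}\le\frac{1/2-4\eta}{1-2\eta}\,p\le\left(\tfrac12-2\eta\right)p.
$$
Put $T:=S\cup P_j$, so that $|T|\le(1/2-2\eta)n$, and let $a:=a(T)$. Let $\tau\in\{0,1\}^T$ be equal to $b$ on $S$ and to $c_{j,a}$ on $P_j\setminus S$. Then
$$
\agr_{c_{j,a}}(\tau)\ge|P_j\setminus S|\ge w.
$$
None of $j$, $T$, $a$, $\tau$ depends on the masks.

For $\iota\in[K]$ write $\sigma_\iota:=(j,a,\iota)$. Apply part (3) of Theorem~\ref{thm:address} to the pattern $c^{\sigma_\iota}$ and the assignment $\tau\oplus m^{\sigma_\iota}_T$. Among the $T$-isolated points it provides, let $z^\iota$ be the lexicographically first. Then
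$$
x^\iota:=z^\iota\oplus m^{\sigma_\iota}
$$
is a $T$-isolated point of $f_{\sigma_\iota}$ with $x^\iota_T=\tau$. Since $P_j\subset T$, the string $z^\iota$ depends only on $m^{\sigma_\iota}_T$. Therefore the restriction of $x^\iota$ to $[n]\setminus T$ is uniformly distributed.

Say that $\sigma\ne\sigma_\iota$ \emph{spoils} $\iota$ if $f_\sigma$ accepts a string that agrees with $x^\iota$ outside $T$. For any fixed value of $m^\sigma$, the probability of this over $m^{\sigma_\iota}$ is at most
\begin{equation}\label{eq:spoil}
\frac{2^{(1/2+\eta)n}}{2^{\,n-|T|}}\le2^{-\eta n}.
\end{equation}
If some $\iota$ is spoiled by no $\sigma$, then $x^\iota$ is a $T$-isolated point of $f$. In particular it is $S$-isolated, and $x^\iota_S=b$.

Otherwise there is a map $\kappa:[K]\to\Sigma$ such that $\kappa(\iota)\ne\sigma_\iota$ and $\kappa(\iota)$ spoils $\iota$ for every $\iota$. Fix any map $\kappa$ with $\kappa(\iota)\ne\sigma_\iota$ for all $\iota$. There is a set $I\subset[K]$ with $|I|\ge K/4$ such that $\kappa(I)$ is disjoint from $\{\sigma_\iota:\iota\in I\}$. To see this, colour $\Sigma$ red and blue at random, and take those $\iota$ for which $\sigma_\iota$ is red and $\kappa(\iota)$ is blue. The expected number of them is $K/4$.

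Condition on all masks except the $m^{\sigma_\iota}$ with $\iota\in I$. The events that $\kappa(\iota)$ spoils $\iota$, for $\iota\in I$, are then independent. By \eqref{eq:spoil}, they all occur with probability at most $2^{-\eta nK/4}\le4^{-n}$.

There are at most $3^n$ pairs $(S,b)$ and at most $|\Sigma|^K$ maps $\kappa$. So the probability that some pair $(S,b)$ has no suitable isolated point is at most
$$
3^n\,(Kn/\eta)^K\,4^{-n},
$$
which is less than $1$ for large $n$.
\end{proof}

Claims~\ref{claim:queries} and~\ref{claim:stifling} together give Theorem~\ref{thm:main}.

\section{Background on the adversary bound}

To bound the query complexity of our tests we use the dual form of the general adversary bound. The following theorem is due to Reichardt \cite{Rei09,Rei11}; see also \cite{LMRSS}.

\begin{Theorem}[Dual adversary bound]\label{thm:adversary}
Let $g:\{0,1\}^n\to\{0,1\}$. Suppose that vectors $v_{x,i}$ in a Euclidean space, indexed by $x\in\{0,1\}^n$ and $i\in[n]$, satisfy
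\begin{equation}\label{eq:feasible}
\sum_{i:\,x_i\ne y_i}\langle v_{x,i},v_{y,i}\rangle=1
\qquad\text{whenever } g(x)\ne g(y).
\end{equation}
Then
$$
Q(g)\ll\max_x\sum_{i=1}^n\|v_{x,i}\|^2 .
$$
\end{Theorem}

We apply this theorem once to the entire tree. Nesting quantum searches directly would lose a constant factor at each of about $\log_2 n$ levels.

\section{Tree tests}

\begin{Definition}[Tree tests]
A \emph{tree test} with block lengths $h_0,\ldots,h_r$ is a procedure on the complete binary tree of depth $r$. On an input $x$, a node is \emph{reached} if all of its proper ancestors have passed. A reached node of depth $t$ reads $x$ on an ordered list of $h_t$ coordinates, called its \emph{block}, and then \emph{passes} or \emph{fails}.

The block is determined by the node and the bits read at its proper ancestors. The verdict is determined by these data and the bits read in the block. The test accepts $x$ if every node is reached and passes.
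\end{Definition}

The proof of the next lemma adapts the usual conversion of a weighted decision tree into a solution of \eqref{eq:feasible}, as in \cite{BT,CMP}.

\begin{lemma}[Cost of a tree test]\label{lm:tree}
If $g$ is computed by a tree test with block lengths $h_0,\ldots,h_r$, then
$$
Q(g)\ll\sum_{t=0}^r2^{t/2}h_t .
$$
\end{lemma}
\begin{proof}
When a node $\nu$ is about to read a bit, let $\pi$ be the string of all bits read at its proper ancestors and earlier in its own block. Call the pair $(\nu,\pi)$ a \emph{reading}. A reading determines the coordinate to be read. Take orthonormal vectors $e_{\nu,\pi}$, one for each possible reading, and write $|\nu|$ for the depth of $\nu$.

If $g(x)=1$, let $v_{x,i}$ be the sum of $2^{-|\nu|/4}e_{\nu,\pi}$ over all readings of the coordinate $i$ made on the input $x$. There are $2^t$ nodes of depth $t$, so
$$
\sum_i\|v_{x,i}\|^2=\sum_{t=0}^r2^t\,h_t\,2^{-t/2}=\sum_{t=0}^r2^{t/2}h_t .
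$$

If $g(y)=0$, choose a reached node that fails on $y$, and consider the path from the root to that node. Let $v_{y,i}$ be the sum of $2^{|\nu|/4}e_{\nu,\pi}$ over the readings of the coordinate $i$ made on the input $y$ along this path. Then
$$
\sum_i\|v_{y,i}\|^2\le\sum_{t=0}^r2^{t/2}h_t .
$$

Now let $g(x)=1$ and $g(y)=0$. The sum in \eqref{eq:feasible} counts the readings on the chosen path of $y$ that are also made on $x$ and return different bits for $x$ and $y$. Follow this path on both inputs. They must return different bits at some point, since otherwise the last node would fail on $x$ too. Up to and including the first such point, the readings of $x$ and $y$ coincide. After it their strings $\pi$ differ, so no later reading on the path is shared. The sum is therefore exactly $1$, and Theorem~\ref{thm:adversary} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:address}}

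\subsection{Writing a message in a block}

A block has to carry a message although almost half of its bits are prescribed, and any change to the prescribed bits has to be detected. The first requirement is the problem of coding for a memory with defective cells, studied by Kuznetsov and Tsybakov \cite{KT}. A sparse random code meets both.

\begin{lemma}[Block codes]\label{lm:code}
For $0<\eta<1/8$ there is $h_*$ with the following property. If $h\ge h_*$ and $M$ is a non-empty set with $|M|\le2^{\eta h}$, then there is a map $D:\{0,1\}^h\to M\cup\{\bot\}$ such that
\begin{enumerate}
\item $|D^{-1}(M)|\le2^{(1/2+\eta)h}$;
\item for every $U\subset[h]$ with $|U|\le(1/2-\eta)h$, every $b\in\{0,1\}^U$ and every $u\in M$, there is a string $x$ with $x_U=b$ and $D(x)=u$, such that $D(y)=\bot$ for all $y\ne x$ that agree with $x$ outside $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k:=\lfloor(1/2-\eta)h\rfloor$ and $\theta:=2^{-k-2}$. Independently for each $x$, let $D(x)$ be a uniformly random element of $M$ with probability $\theta$, and $\bot$ otherwise. By Markov's inequality, with probability at least $1/2$ we have
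$$
|D^{-1}(M)|\le2^{h-k-1}\le2^{(1/2+\eta)h}.
$$

Fix $U$, $b$ and $u$. A given assignment of the coordinates outside $U$ yields a string $x$ as in (2) with probability
$$
\frac{\theta}{|M|}(1-\theta)^{2^{|U|}-1}\ge\frac{\theta}{2|M|}.
$$
There are at least $2^{h-k}$ such assignments, and the corresponding events are independent because they concern disjoint subcubes. Since $h-2k\ge2\eta h$, the probability that none of them occurs is at most
$$
\exp\left(-2^{h-2k-3}/|M|\right)\le\exp\left(-2^{\eta h-3}\right).
$$
The number of triples $(U,b,u)$ is at most $3^h2^{\eta h}$. Hence (2) fails with probability less than $1/2$ once $h$ is large.
\end{proof}

\subsection{Construction of the test}

Let $H(N)$ be the least integer that is at least $(5/\eta)\log_2N$ and has the same parity as $N$. Fix $N_*=N_*(\eta)$ so large that
$$
N_*\ge\max\{4h_*,\,8/\eta\},\qquad 3N_*^{-3/4}\le\eta,
$$
and $h_*\le H(N)\le N^{1/4}$ for all $N>N_*$.

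Let $N_0:=n>N_*$. As long as $N_t>N_*$, put
$$
h_t:=H(N_t),\qquad N_{t+1}:=\frac{N_t-h_t}{2}.
$$
Let $r$ be the first index with $N_r\le N_*$, and put $h_r:=N_r$. We have $N_t/4\le N_{t+1}\le N_t/2$. Consequently $N_t>N_*/4$ and $h_t\ge h_*$ for all $t\le r$. Summing geometric series also gives
\begin{equation}\label{eq:series}
\sum_{t<r}N_t^{-3/4}\le3N_*^{-3/4}\le\eta,
\qquad
\sum_{t<r}N_t^{-1/4}\le7.
\end{equation}
By induction $2^tN_t=n-\sum_{s<t}2^sh_s$. In particular $2^sN_s\le n$, so $2^sh_s\le nN_s^{-3/4}$ for $s<r$. Therefore
\begin{equation}\label{eq:sizes}
(1-\eta)n\le2^tN_t\le n\qquad(0\le t\le r).
\end{equation}

For $t<r$ let $M_t:=\{0,\ldots,N_t-1\}^5$, and let $M_r$ consist of a single element. Then $|M_t|\le2^{\eta h_t}$, and we fix maps
$$
D_t:\{0,1\}^{h_t}\to M_t\cup\{\bot\}
$$
as in Lemma~\ref{lm:code}.

Given $V\subset[n]$, number its elements in increasing order by the residues $0,\ldots,|V|-1$ modulo $|V|$. For $h\le|V|$, let $\Arc(V,a,h)$ be the list of the elements numbered $a,a+1,\ldots,a+h-1$.

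We can now define $g_{a,c,w}$. Each reached node $\nu$ of depth $t$ has a \emph{state} $(V_\nu,a_\nu,w_\nu)$ with $|V_\nu|=N_t$. The state of the root is $([n],a,w)$. The node reads $x$ on the block
$$
B_\nu:=\Arc(V_\nu,a_\nu,h_t),
$$
and fails if $D_t(x_{B_\nu})=\bot$. Otherwise there are two cases.

If $t=r$, then $B_\nu$ exhausts $V_\nu$, and the node passes if and only if
\begin{equation}\label{eq:leaf}
\agr_c(x;B_\nu)\ge w_\nu.
\end{equation}

If $t<r$, write $D_t(x_{B_\nu})=(e,a',a'',w',w'')$. The node passes if and only if
\begin{equation}\label{eq:internal}
\agr_c(x;B_\nu)+w'+w''\ge w_\nu.
\end{equation}
In that case its two children receive the states $(V',a',w')$ and $(V'',a'',w'')$, where
$$
V':=\Arc(V_\nu\setminus B_\nu,e,N_{t+1}),\qquad V'':=V_\nu\setminus(B_\nu\cup V').
$$

This is a tree test with block lengths $h_0,\ldots,h_r$, and $g_{a,c,w}$ is the function it computes. On an accepted input the blocks form a partition of $[n]$.

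\subsection{Placing the blocks}

We next show that the blocks can be placed so that none of them has too many prescribed bits.

\begin{Claim}[Balanced layout]\label{claim:layout}
Let $|T|\le(1/2-2\eta)n$. One can choose an address $a_\nu\in\{0,\ldots,N_t-1\}$ at every node of depth $t$, and a cut $e_\nu\in\{0,\ldots,N_t-1\}$ at every node of depth $t<r$, so that all the resulting blocks satisfy
$$
|T\cap B_\nu|\le\left(\tfrac12-\eta\right)|B_\nu|.
$$
These choices depend only on $T$.
\end{Claim}
\begin{proof}
We work down from the root. Given $V_\nu$, each of its elements lies in exactly $h_t$ of the $N_t$ arcs of length $h_t$. So we may choose $a_\nu$ with
\begin{equation}\label{eq:average}
\frac{|T\cap B_\nu|}{h_t}\le\frac{|T\cap V_\nu|}{N_t}.
\end{equation}

Suppose that $t<r$. The set $W:=V_\nu\setminus B_\nu$ has $2N_{t+1}$ elements. Put $F(e):=|T\cap\Arc(W,e,N_{t+1})|$. Then
$$
F(e)+F(e+N_{t+1})=|T\cap W|
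\qquad\text{and}\qquad
|F(e+1)-F(e)|\le1.
$$
Hence $F(e_\nu)$ is within $1/2$ of $|T\cap W|/2$ for some $0\le e_\nu<2N_{t+1}$. With this cut, the set given to each child contains at most $(|T\cap V_\nu|+1)/2$ elements of $T$.

By induction, every node of depth $t$ has $|T\cap V_\nu|\le2^{-t}|T|+1$. Using \eqref{eq:sizes} and $N_t>N_*/4\ge2/\eta$, we get
$$
\frac{|T\cap V_\nu|}{N_t}\le\frac{1/2-2\eta}{1-\eta}+\frac1{N_t}
\le\left(\frac12-\frac{3\eta}{2}\right)+\frac{\eta}{2}=\frac12-\eta .
$$
The claim now follows from \eqref{eq:average}.
\end{proof}

\subsection{Concluding the proof}

We verify the three parts of Theorem~\ref{thm:address} in turn.

\begin{proof}[Proof of part (1)]
By \eqref{eq:sizes} we have $2^{t/2}\le\sqrt{n/N_t}$. Lemma~\ref{lm:tree} and \eqref{eq:series} give
$$
Q(g_{a,c,w})\ll\sum_{t<r}2^{t/2}h_t+2^{r/2}N_r
\le\sqrt n\sum_{t<r}N_t^{-1/4}+\sqrt{nN_r}
\le\left(7+\sqrt{N_*}\right)\sqrt n ,
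$$
and $N_*$ depends only on $\eta$.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $x$ be accepted. Induction from the leaves upwards, using \eqref{eq:leaf} and \eqref{eq:internal}, shows that $\agr_c(x;V_\nu)\ge w_\nu$ at every node. At the root this says that $\agr_c(x)\ge w$.

The strings read at the nodes determine the blocks, one level after another, and hence determine $x$. The string read at a node of depth $t$ lies in $D_t^{-1}(M_t)$. Since the block lengths add up to $n$, the number of accepted inputs is at most
$$
\prod_{t=0}^r\left(2^{(1/2+\eta)h_t}\right)^{2^t}=2^{(1/2+\eta)n},
$$
as required.
\end{proof}

\begin{proof}[Proof of part (3)]
Take the layout given by Claim~\ref{claim:layout}, and let $a(T)$ be the address of its root. Let $c$, $w$ and $\tau$ be as in the statement. For every node $\nu$ other than the root put
$$
w_\nu:=\agr_c(\tau;V_\nu),
$$
which is well defined because $P\subset T$. To a node $\nu$ of depth $t<r$ with children $\nu'$ and $\nu''$ assign the message
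$$
u_\nu:=(e_\nu,a_{\nu'},a_{\nu''},w_{\nu'},w_{\nu''})\in M_t.
$$
To a leaf assign the only element of $M_r$.

By Claim~\ref{claim:layout}, part (2) of Lemma~\ref{lm:code} applies to each block $B_\nu$, with the values of $\tau$ prescribed on $T\cap B_\nu$ and with the message $u_\nu$. The blocks partition $[n]$, so the resulting strings combine into one string $x$ with $x_T=\tau$.

On this input the test follows the chosen layout. The agreement of $x$ with $c$ on any set equals that of $\tau$. So \eqref{eq:leaf} and \eqref{eq:internal} hold with equality at all nodes other than the root. At the root, \eqref{eq:internal} is the hypothesis $\agr_c(\tau)\ge w$. Thus $g_{a(T),c,w}(x)=1$.

Finally, let $y\ne x$ agree with $x$ outside $T$. Choose a node $\nu$ of least depth $t$ such that $y_{B_\nu}\ne x_{B_\nu}$. All proper ancestors of $\nu$ read the same bits on $y$ as on $x$, so $\nu$ is reached on $y$ and has the same block. On that block $y$ differs from $x$ only inside $T\cap B_\nu$. Lemma~\ref{lm:code} gives $D_t(y_{B_\nu})=\bot$, so $y$ is rejected. Hence $x$ is a $T$-isolated point.
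\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK}
S.~Aaronson, S.~Ben-David and R.~Kothari.
Separations in query complexity using cheat sheets.
In \emph{Proceedings of STOC}, 2016.

\bibitem{ABB}
A.~Ambainis, K.~Balodis, A.~Belovs, T.~Lee, M.~Santha and J.~Smotrovs.
Separations in query complexity based on pointer functions.
\emph{J. ACM}, 64(5), 2017.

\bibitem{BBC}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de~Wolf.
Quantum lower bounds by polynomials.
\emph{J. ACM}, 48(4):778--797, 2001.

\bibitem{BT}
S.~Beigi and L.~Taghavi.
Quantum speedup based on classical decision trees.
\emph{Quantum}, 4:241, 2020.

\bibitem{CMSS}
A.~Chattopadhyay, N.~S. Mande, S.~Sanyal and S.~Sherif.
Lifting to parity decision trees via stifling.
In \emph{Proceedings of ITCS}, 2023.

\bibitem{CMP}
A.~Cornelissen, N.~S. Mande and S.~Patro.
Improved quantum query upper bounds based on classical decision trees.
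In \emph{Proceedings of FSTTCS}, 2022.

\bibitem{CMR}
A.~Cornelissen, N.~S. Mande and N.~Raja.
Subcube stifling.
arXiv:2607.04850, 2026.

\bibitem{GL}
O.~Goldreich and L.~A. Levin.
A hard-core predicate for all one-way functions.
In \emph{Proceedings of STOC}, 1989.

\bibitem{GPW}
M.~G\"o\"os, T.~Pitassi and T.~Watson.
Deterministic communication vs.\ partition number.
In \emph{Proceedings of FOCS}, 2015.

\bibitem{KT}
A.~V. Kuznetsov and B.~S. Tsybakov.
Coding in a memory with defective cells.
\emph{Problemy Peredachi Informatsii}, 10(2):52--60, 1974.

\bibitem{LMRSS}
T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v{S}palek and M.~Szegedy.
Quantum query complexity of state conversion.
In \emph{Proceedings of FOCS}, 2011.

\bibitem{NS}
N.~Nisan and M.~Szegedy.
On the degree of Boolean functions as real polynomials.
\emph{Comput. Complexity}, 4(4):301--313, 1994.

\bibitem{Rei09}
B.~W. Reichardt.
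Span programs and quantum query complexity: the general adversary bound is nearly tight for every Boolean function.
In \emph{Proceedings of FOCS}, 2009.

\bibitem{Rei11}
B.~W. Reichardt.
Reflections for quantum query algorithms.
In \emph{Proceedings of SODA}, 2011.

\bibitem{She}
A.~A. Sherstov.
Making polynomials robust to noise.
\emph{Theory of Computing}, 9:593--615, 2013.

\end{thebibliography}

\end{document}
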